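\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\R{\mathbb{R}}
\def\E{{\cal E}}
\def\D{{\cal D}}
\def\B{{\cal B}}
\def\Cb{{\cal C}_b}
\def\eps{\varepsilon}
\def\fin{\hfill $\square$\medskip}

\begin{document}

\title{Dynamic risk measures under model uncertainty: recovering the hidden control problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the time consistent convex dynamic risk measures which are value functions of stochastic control problems. The framework is non dominated and path dependent, and it allows for jumps. Under a growth condition, which is necessary, we prove that three properties are equivalent: the minimal penalty is the expected integral of a lower semicontinuous Lagrangian of the semimartingale characteristics; the risk measure is insensitive to small errors in the observation of the past; it is a decreasing limit of risk measures which are Lipschitz in the past. The Lagrangian is given by an explicit formula. When these properties fail, we show that vanishing observation errors lead to the smallest control problem above the risk measure. No ellipticity and no comparison principle are needed. Examples show that continuity in the past does not suffice.
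\end{abstract}

\section{Introduction}

In \cite{BNK2}, J. Bion-Nadal and M. Kervarec built a theory of convex dynamic risk measures for non dominated sets of probability measures on continuous or c\`adl\`ag paths. They obtained a dual representation and showed that time consistency amounts to a cocycle condition on the minimal penalty, as it does on a fixed probability space \cite{JBN}. The usual source of such penalties is stochastic control. One takes
\begin{equation}
\alpha(Q)=E_Q\int_0^T L(t,B,b^Q_t,c^Q_t,\nu^Q_t)\,dt, \label{intro}
\end{equation}
where $b^Q$, $c^Q$ and $\nu^Q$ are the drift, the diffusion matrix and the jump intensity of the coordinate process $B$ under $Q$. The basic structural question is to determine which time consistent risk measures are of this form.

In a Brownian filtration the answer is known. F. Coquet, Y. Hu, J. M\'emin and S. Peng \cite{CHMP} proved that dominated filtration consistent expectations solve backward stochastic differential equations. F. Delbaen, S. Peng and E. Rosazza Gianin \cite{DPR} proved (\ref{intro}), with $L$ a function of the drift, for convex risk measures admitting an equivalent measure of zero penalty. They also obtained these risk measures as monotone limits of solutions of Lipschitz equations. Both proofs depend on a reference measure with the predictable representation property.

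Under model uncertainty, most of the literature goes from local data to a risk measure. This is the case for L. Denis and C. Martini \cite{DM}, S. Peng \cite{Peng}, H. M. Soner, N. Touzi and J. Zhang \cite{STZ}, M. Nutz \cite{Nutz}, M. Nutz and R. van Handel \cite{NvH} and, with jumps, A. Neufeld and M. Nutz \cite{NN2} and D. Criens and L. Niemann \cite{CN}. In the opposite direction, M. Hu and S. Peng \cite{HP} treated sublinear expectations with stationary independent increments and jumps of finite variation. For Markov semigroups, the form of the generator is studied in \cite{AGLM,Kuhn}, and J. Blessing et al \cite{BDKN} give conditions under which it determines the semigroup. On sublinear valuations and sublinear Markov semigroups, see also the recent preprints of J. Park, D. Criens and H. Park \cite{PCP1,PCP2}. In the convex path dependent case, D. Bartl \cite{Bartl} and D. Criens and M. Kupper \cite{CK} established the correspondence between convex expectations and abstract penalties on laws. To our knowledge, no characterization of the penalties of the form (\ref{intro}) was available in this case.

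Our aim is to give one. The Brownian answer does not carry over: some risk measures satisfy the axioms of \cite{BNK2}, depend continuously on the past, and admit no integral representation. The missing property is itself a form of robustness. Suppose that an agent knows the past only up to an error $\eps$, and takes at each date the worst case among the pasts compatible with her observation. We call the risk measure robust if the resulting extra capital vanishes with $\eps$. Our main result, Theorem \ref{main}, states that the robust risk measures are exactly those given by (\ref{intro}) with a lower semicontinuous Lagrangian. They are also exactly the decreasing limits of risk measures which are Lipschitz in the past. The semimartingale property and the existence of a generator are part of the conclusion. The idea of testing a dynamics against measurement errors goes back to H. Hermes \cite{Her} and O. H\'ajek \cite{Haj}, for ordinary differential equations.

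Two restrictions should be kept in mind. As in \cite{NvH,Bartl,CK}, conditional risks are defined for every past and not only quasi surely. We also impose a uniform growth condition. Thus the theorem is a non dominated counterpart of \cite{DPR}, but it does not contain that result, in which the Lagrangian is merely measurable in the path.

Section 2 collects facts on the Skorokhod space and on L\'evy triplets, and Section 3 gives the definitions. In Section 4 we express the integral (\ref{intro}) by duality and construct the risk measure of a Lagrangian. In Section 5 we show that time consistency produces a generator. Section 6 identifies the limit of vanishing observation errors for an arbitrary risk measure. Its main tool is a regularization of the value function by an infimum over the past and a mollification in the present position. This is a path dependent version of N. V. Krylov's shaking of the coefficients \cite{Kry}, and it needs no continuity of the data. The characterization is proved in Section 7, and Section 8 contains examples.

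\section{The Skorokhod space and the cone of L\'evy triplets}

Let $\Omega$ be the space of c\`adl\`ag paths $\omega:[0,T]\to\R^d$ with $\omega(0)=0$. It is endowed with the Skorokhod distance
$$d_S(\omega,\omega')=1\wedge\inf_\lambda\big(\|\lambda-Id\|_\infty\vee\|\omega-\omega'\circ\lambda\|_\infty\big),$$
where $\lambda$ runs over the increasing homeomorphisms of $[0,T]$. Open balls are denoted $U(\omega,\eps)$. Let $B$ be the coordinate process and $(\B_t)$ its raw filtration. We put $\omega^t=\omega(\cdot\wedge t)$ and $\Omega_t=\{\omega:\omega=\omega^t\}$.

For an integer $n$, let $N=2^n$, $h=T/N$ and $t_k=kh$. Let $\kappa_n(t)$ be the largest $t_k\le t$, and put $\kappa_\infty(t)=t$. We use two standard facts (\cite{Bil}, Section 12, in particular Lemma 3).
\begin{itemize}
\item[(S1)] If $\omega_j\to\omega$, $u_j\to t$ and $\omega$ is continuous at $t$, then $\omega_j^{u_j}\to\omega^t$ and $\omega_j(u_j)\to\omega(t)$.
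\item[(S2)] Let $e_k(\omega)=d_S((\omega\circ\kappa_n)^{t_k},\omega^{t_k})$. Then $\max_{k\le N}e_k\to0$ as $n\to\infty$, uniformly on compact sets.
\end{itemize}

\begin{lemma}\label{concat}
Let $s<T$ and $\omega,\omega'\in\Omega_s$. If $x\in\Omega$ vanishes on $[0,s]$, then $d_S(\omega+x,\omega'+x)\le d_S(\omega,\omega')$.
\end{lemma}
{\bf Proof} Let $\|\lambda-Id\|_\infty\vee\|\omega-\omega'\circ\lambda\|_\infty\le\delta$. Exchanging the two paths and inverting $\lambda$ if necessary, we may assume $\lambda(s)\le s$. Then $|\omega'(v)-\omega(s)|\le\delta$ for all $v\ge\lambda(s)$. Let $\lambda'$ be equal to $\lambda$ on $[0,s]$, to the identity on $[s+\eta,T]$, and affine in between. It satisfies the same two bounds as $\lambda$. Moreover $\|x-x\circ\lambda'\|_\infty\le2\sup_{[s,s+\eta]}|x|$, which tends to $0$ with $\eta$. \fin

Let $\D$ be the space of smooth functions on $\R^d$ which are bounded together with all their derivatives, and put $\tau_xf=f(x+\cdot)$. A subset of $\D$ is bounded if the derivatives of each order, including order $0$, are uniformly bounded on it. We write $f_j\to f$ if the sequence is bounded and converges pointwise. By Ascoli's theorem all derivatives then converge locally uniformly, and every bounded sequence has a convergent subsequence. We fix a countable set $\D_0\ni0$ such that every $f\in\D$ is the limit of a sequence in $\D_0$.

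\begin{definition}
A Hamiltonian is a convex map $H:\D\to\R$ such that $H(f_j)\to0$ whenever $f_j\to0$, and $H(f)\le H(g)$ whenever $f-f(0)\le g-g(0)$.
\end{definition}

Fix a truncation function $\chi:\R^d\to\R^d$, smooth with compact support and equal to the identity near $0$. By the theorem of Courr\`ege \cite{Cou}, the linear Hamiltonians are the maps
$$\theta(f)=b\cdot\nabla f(0)+\tfrac12{\rm tr}(c\nabla^2f(0))+\int\big(f(z)-f(0)-\chi(z)\cdot\nabla f(0)\big)\nu(dz),$$
where $(b,c,\nu)$ is a L\'evy triplet. We identify $\theta$ with its triplet, and denote by $\Theta$ the cone of all triplets. Put
$$\psi_R(z)=1-e^{-|z|^2/R^2},\qquad |\theta|=|b|+{\rm tr}\,c+\int\psi_1d\nu=|\theta(\chi)|+\theta(\psi_1).$$
Then $|\theta(f)|\le C|\theta|$ for $f$ in a bounded set, and $\psi_R(z)\ge\frac12$ for $|z|\ge R$.

We give $\Theta$ the Polish topology of weak convergence of the associated infinitely divisible laws. Thus $\theta_j\to\theta$ if and only if $\theta_j(f)\to\theta(f)$ for all $f\in\D$. A set is relatively compact if and only if $|\theta|$ is bounded on it and $\nu(|z|>R)\to0$ uniformly on it as $R\to\infty$ (see \cite{JS}, Section VII.2). On such a set, $\theta(f_j)\to0$ uniformly when $f_j\to0$.

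\begin{lemma}\label{ham}
Let $H^*$ be a Hamiltonian.
\begin{enumerate}
\item The Hamiltonians $H\le H^*$ satisfy $H(f)\ge-H^*(-f)$ and are uniformly bounded on bounded sets. They are equicontinuous: if $(g_j)$ is bounded and $f_j-g_j\to0$, then $H(f_j)-H(g_j)\to0$ uniformly in $H$.
\item Every Hamiltonian satisfies $H(f)=\max_{\theta\in\Theta}(\theta(f)-L(\theta))$, where $L(\theta)=\sup_{f\in\D}(\theta(f)-H(f))$.
\end{enumerate}
\end{lemma}
{\bf Proof} The lower bound follows from convexity and $H(0)=0$. If $f_j\to f$, then $2H^*(f_j)\le H^*(2f)+H^*(2f_j-2f)$, so $H^*$ is bounded above on bounded sets. For $0<\lambda<1$, convexity gives
$$H(f_j)-H(g_j)\le\lambda\Big[\tfrac12H^*(2g_j)+\tfrac12H^*\big(2(f_j-g_j)/\lambda\big)+H^*(-g_j)\Big].$$
Let $j\to\infty$ and then $\lambda\to0$. By symmetry this proves {\it 1}.

Given $f$, the Hahn--Banach theorem provides a linear form $\theta$ on $\D$ with $\theta\le H+\theta(f)-H(f)$. Apply this inequality to $\lambda g$ and let $\lambda\to\infty$. We find that $\theta(g)\le0$ if $g\le g(0)$, and that $\theta(g_j)\to0$ if $g_j\to0$. Hence $\theta\in\Theta$, which proves {\it 2}. \fin

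\section{Dynamic risk measures}

To avoid minus signs we work with $\E(X)=\rho(-X)$, and keep the name risk measure for $\E$. A regular risk measure is a convex non decreasing map $\E:\Cb(\Omega)\to\R$ such that $\E(X+c)=\E(X)+c$ for constants $c$, and $\E(X_j)\downarrow0$ whenever $X_j\downarrow0$. Its minimal penalty $\alpha(Q)=\sup_{X\in\Cb(\Omega)}(E_Q(X)-\E(X))$ has weakly compact sublevel sets and minimum $0$, and
\begin{equation}
\E(X)=\sup_Q\big(E_Q(X)-\alpha(Q)\big), \label{dual}
\end{equation}
where $Q$ runs over the probability measures on $\Omega$ (\cite{BCK}, Theorem 2.2; see also \cite{BNK1}). We use (\ref{dual}) to define $\E$ on bounded universally measurable functions. Only the laws with $\alpha(Q)\le2\|X\|_\infty$ matter in (\ref{dual}).

\begin{definition}\label{defdyn}
A dynamic risk measure is a family of regular risk measures $X\mapsto\E_t(X)(\omega)$, indexed by $(t,\omega)\in[0,T]\times\Omega$, with minimal penalties $\alpha_{t,\omega}$, which satisfies:
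\begin{enumerate}
\item adaptedness: $\alpha_{t,\omega}=\alpha_{t,\omega^t}$, and $Q(B^t=\omega^t)=1$ if $\alpha_{t,\omega}(Q)<\infty$;
\item time consistency: for $X$ bounded Borel and $s\le t$, $\E_t(X)$ is universally measurable and $\E_s(X)=\E_s(\E_t(X))$;
\item growth: there is a Hamiltonian $H^*$ such that, for $t<u$ and $f\in\D$,
$$I_{t,u}(\omega,f):=\E_t\big(f(B_u-B_t)\big)(\omega)\le f(0)+(u-t)H^*(f).$$
\end{enumerate}
\end{definition}

The growth condition is necessary for the representation we seek (Proposition \ref{exist}). It holds, for example, as soon as $\E$ is majorized by a $G$-expectation or by a Brownian entropic risk measure. The notation $I_{t,u}(\omega,f)$ will be used for every bounded Borel $f$.

\begin{definition}
A Lagrangian is a Borel map $L:[0,T[\times\Omega\times\Theta\to[0,\infty]$, with $L(t,\omega,\theta)=L(t,\omega^t,\theta)$, such that:
\begin{enumerate}
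\item $L(t,\omega,\cdot)$ is convex with minimum $0$;
\item $L(t,\cdot,\cdot)$ is lower semicontinuous on $\Omega_t\times\Theta$;
\item $L$ is coercive: for every $r>0$, the set $\{\theta:\inf_{t,\omega}L(t,\omega,\theta)\le r(1+|\theta|)\}$ is relatively compact.
\end{enumerate}
Suppose that $Q(B^s=\omega^s)=1$ and that $(B_t)_{t\ge s}$ is a $Q$-semimartingale with characteristics of the form $\theta^Q_tdt$. The action of $Q$ is then
$$J^L_{s,\omega}(Q)=E_Q\int_s^TL(t,B,\theta_t^Q)\,dt .$$
For every other law, $J^L_{s,\omega}(Q)=\infty$. We put $\E^L_s(X)(\omega)=\sup_Q(E_Q(X)-J^L_{s,\omega}(Q))$.
\end{definition}

\noindent{\bf Convention.} Constructions and proofs attached to an initial condition $(s,\omega)$ are written for $s=0$, and the indices $s,\omega$ are then dropped. For general $(s,\omega)$ one works on the set of paths equal to $\omega$ on $[0,s]$, which is a copy of the Skorokhod space over $[s,T]$. The grid then consists of $t_0=s$ and the multiples of $h$ in $]s,T]$. Only its first step is modified. Hence limits in $n$ at a given time $t>s$ are unchanged, and the proofs are the same.\medskip

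We now introduce observation errors. For $y=(y_0,\dots,y_k)\in(\R^d)^{k+1}$, let $\bar y\in\Omega_{t_k}$ be the step path which jumps by $y_i-y_{i-1}$ at time $t_i$, for $1\le i\le k$. Given $X\in\Cb(\Omega)$ and $\eps>0$, define $V_N(y)=X(\bar y)$ and
\begin{equation}
V_k(y)=\sup_{\omega'\in\Omega_{t_k}\cap U(\bar y,\eps)}I_{t_k,t_{k+1}}\big(\omega',V_{k+1}(y,y_k+\cdot)\big). \label{scheme}
\end{equation}
At each date the agent evaluates the next increment with her own risk measure, conditioned on the worst past within $\eps$ of the true one. By induction and Fatou's lemma, $V_k$ is lower semicontinuous and bounded by $\|X\|_\infty$. It is unchanged when the same vector is added to all the $y_i$. So $V_0$ is a constant, which we denote by $\E^{n,\eps}(X)$.

\begin{definition}
A dynamic risk measure is robust if, for every initial condition and every $X\in\Cb(\Omega)$,
$$\lim_{\eps\downarrow0}\limsup_{n\to\infty}\E^{n,\eps}(X)\le\E(X).$$
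\end{definition}

\begin{definition}\label{deflip}
A dynamic risk measure is Lipschitz in the past if there is a constant $K$ with the following property. Let $p\in\R^d$, $\lambda\ge0$ and $f,g\in\Cb(\R^d)$ satisfy
$$f(x)\le g(x')+p\cdot(x-x')+\lambda|x-x'|^2\qquad\forall x,x'.$$
Then for all $t<u$ and $\omega,\omega'\in\Omega_t$, with $\delta=d_S(\omega,\omega')$,
$$I_{t,u}(\omega,f)\le I_{t,u}(\omega',g)+K(u-t)(\delta+|p|\delta+\lambda\delta^2).$$
\end{definition}

Section \ref{exlip} relates this condition to the usual estimates for stochastic differential equations.

We end this section with the dual description of Lagrangians. A {\it field} is a map $G(t,\omega,f)=G(t,\omega^t,f)$, Borel in $(t,\omega)\in[0,T[\times\Omega$, such that the $G(t,\omega,\cdot)$ are Hamiltonians majorized by a single Hamiltonian. A field is upper semicontinuous if every $G(t,\cdot,f)$ is upper semicontinuous on $\Omega_t$.

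\begin{lemma}\label{legendre}
The formulas $L=\sup_f(\theta(f)-H)$ and $H=\sup_\theta(\theta(f)-L)$ define inverse bijections between upper semicontinuous fields $H$ and Lagrangians $L$.
\end{lemma}
{\bf Proof} Let $H\le H^*$ be an upper semicontinuous field. The supremum defining $L$ may be taken over $\D_0$. So $L$ is Borel, convex in $\theta$ and lower semicontinuous. Lemma \ref{ham} gives the inversion formula, and $\min L=0$. Testing with $\lambda(e\cdot\chi+\psi_1)$, $|e|\le1$, and with $\lambda\psi_R$, we obtain for all $\lambda>0$
$$L\ge\lambda|\theta|-C_\lambda,\qquad L\ge\tfrac\lambda2\nu(|z|>R)-H^*(\lambda\psi_R).$$
As $\psi_R\to0$ in $\D$ when $R\to\infty$, $L$ is coercive.

Conversely, let $L$ be a Lagrangian. For $f$ in a bounded set, the supremum defining $H$ may be restricted to a fixed compact subset of $\Theta$. Hence $\sup_{t,\omega}H$ is a Hamiltonian and $H$ is upper semicontinuous. It is Borel, because a Borel set with compact sections has a Borel projection (\cite{Kec}, Theorem 28.8). Finally $L(t,\omega,\cdot)$ is convex with compact sublevel sets, so it is the conjugate of $H(t,\omega,\cdot)$ by the Fenchel--Moreau theorem. \fin

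\section{The dynamic risk measure of a Lagrangian}

\subsection{A dual expression of the action}

Let $G$ be a field and $n\le\infty$. A test process $\phi$ consists of dates $0=s_0\le\dots\le s_m=T$ in the range of $\kappa_n$, and of $\B_{s_i}$-measurable random functions $\phi_i$ with values in a bounded subset of $\D$. Put
$$\Lambda^G_n(\phi)=\sum_{i<m}\Big[\phi_i(B_{s_{i+1}})-\phi_i(B_{s_i})-\int_{s_i}^{s_{i+1}}G\big(t,B,\tau_{B_{\kappa_n(t)}}\phi_i\big)dt\Big],$$
and $A^G_n(Q)=\sup_\phi E_Q(\Lambda_n^G(\phi))$. This makes sense for every law $Q$. Expressions of this kind are familiar from large deviations \cite{DG}.

\begin{lemma}\label{action}
Let $L$ be a Lagrangian and $H$ its field. Then $A^H_\infty=J^L$. The supremum may be restricted to test processes whose dates lie in a given dense set $S\ni0,T$ and whose values lie in a finite dimensional subspace of $\D$.
\end{lemma}
{\bf Proof} If $J^L(Q)<\infty$, then $E_Q\int|\theta^Q_t|dt<\infty$ by coercivity. It\^o's formula gives
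$$E_Q\big(\phi_i(B_{s_{i+1}})-\phi_i(B_{s_i})\big)=E_Q\int_{s_i}^{s_{i+1}}\theta^Q_t(\tau_{B_t}\phi_i)\,dt,$$
first for finitely valued $\phi_i$, and then in general by approximation. Since $\theta(f)-H(f)\le L(\theta)$, we get $A^H_\infty(Q)\le J^L(Q)$.

Conversely, assume that the restricted supremum is $a<\infty$, and let $\mu=dt\otimes Q$.

{\it i)} First step: $B$ is a semimartingale with absolutely continuous characteristics. Let $g\in\D$ and $\lambda>0$. Let $\xi$ be an elementary predictable process with dates in $S$ and values in $\{-1,0,1\}$. The test process $\lambda\xi g$ gives
\begin{equation}
\lambda E_Q\int_0^T\xi_t\,dg(B_t)\le a+C_{\lambda,g}\,\mu(\xi\ne0). \label{quasi}
\end{equation}
Moving the dates slightly to the right, we see that (\ref{quasi}) holds for arbitrary dates and for the usual augmentation of the filtration. Thus $g(B)$ is a bounded quasimartingale, and it has a compensator $C^g$ of integrable variation. By approximation, (\ref{quasi}) holds for all predictable $\xi$ with values in $\{-1,0,1\}$, with $dC^g$ in place of $dg(B)$. Taking $\xi$ supported by a $\mu$-null set and letting $\lambda\to\infty$ shows that $C^g$ is absolutely continuous.

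As $g(B)$ is a semimartingale for all $g\in\D$, so is $B$. Write its characteristics as $\theta_tdC_t$ with $C$ predictable and increasing (\cite{JS}, Proposition II.2.9). Then $dC^g_t=\theta_t(\tau_{B_{t-}}g)dC_t$. For the singular part of $dC$ we therefore have, almost everywhere, $\theta_t(\tau_{B_{t-}}g)=0$ for all $g\in\D_0$, that is $\theta_t=0$. So we may take $C_t=t$.

{\it ii)} Second step: $J^L(Q)\le a$. The process
$$Z^g_t=\theta_t(\tau_{B_t}g)-H(t,B,\tau_{B_t}g)$$
is $\mu$-integrable, and equal $\mu$-a.e. to a predictable process. Let $g_1,\dots,g_l\in\D_0$. Let $(F_i)$ be a partition of $]0,T]\times\Omega$ into elementary predictable sets with dates in $S$. The test process equal to $g_i$ on $F_i$ gives $\sum_i\int_{F_i}Z^{g_i}d\mu\le a$. Every predictable partition is a limit of such partitions in $\mu$-measure. Hence $\int\max_iZ^{g_i}d\mu\le a$. Now $Z^0=0$ and $\sup_{g\in\D_0}Z_t^g=L(t,B,\theta_t)$, so monotone convergence ends the proof. \fin

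\subsection{Compactness}

The next lemma treats discrete and continuous time together. For semimartingale laws with characteristics in a fixed set, compare \cite{LN}.

\begin{lemma}\label{compact}
All the fields below are majorized by the same Hamiltonian $H^*$. Put $M(g)=\sup_x|H^*(\tau_xg)|$.
\begin{enumerate}
\item For $u$ in the range of $\kappa_n$ and $\lambda,R>0$,
\begin{equation}
Q\Big(\sup_{t\le u}|B_{\kappa_n(t)}-B_0|>R\Big)\le\frac2\lambda\big(A^G_n(Q)+uM(\lambda\psi_R)\big). \label{exit}
\end{equation}
Moreover $M(\lambda\psi_R)\to0$ as $R\to\infty$.
\item Let $n_j\to\infty$, the value $\infty$ being allowed. If $A^{G_j}_{n_j}(Q_j)$ is bounded and $B=B\circ\kappa_{n_j}$ $Q_j$-a.s., then $(Q_j)$ is tight.
\item Let $L$ be a Lagrangian with field $H$. Assume that, for almost every $t$ and all $f\in\D$,
\begin{equation}
\limsup_jG_j(t,\omega_j,f)\le H(t,\omega,f) \label{limsup}
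\end{equation}
whenever $\omega_j\to\omega$ and $\omega$ is continuous at $t$. If $n_j\to\infty$ and $Q_j\to Q$ weakly, then $J^L(Q)\le\liminf_jA^{G_j}_{n_j}(Q_j)$.
\end{enumerate}
\end{lemma}
{\bf Proof} Let $\sigma\le\sigma'$ be stopping times with finitely many values in the range of $\kappa_n$. The test process equal to $\lambda\psi_R(\cdot-B_\sigma)$ between $\sigma$ and $\sigma'$, and to $0$ elsewhere, gives
\begin{equation}
\lambda E_Q\big(\psi_R(B_{\sigma'}-B_\sigma)\big)\le A_n^G(Q)+E_Q(\sigma'-\sigma)\,M(\lambda\psi_R). \label{stop}
\end{equation}
Take $\sigma=0$, and for $\sigma'$ the exit time from the ball of radius $R$ along a finite set of dates, truncated at $u$. Refining the set of dates yields (\ref{exit}). For any points $x_R$ we have $\tau_{x_R}\psi_R-\psi_R(x_R)\to0$ in $\D$ as $R\to\infty$. Hence $M(\lambda\psi_R)\to0$, and {\it 1} is proved.

In the situation of {\it 2}, the variables $\|B\|_\infty$ are tight by {\it 1}. Apply (\ref{stop}) with $R=1$ and $\lambda$ large to stopping times rounded down by $\kappa_{n_j}$. These are still stopping times, since the path is constant between two dates of the grid. This verifies the tightness criterion of Aldous \cite{Ald}.

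To prove {\it 3}, let $S$ consist of $0$, $T$ and the times at which $B$ is $Q$-a.s. continuous. Let $\phi$ be a test process as in Lemma \ref{action}, so that $\phi_i=\sum_l\xi_{i,l}g_l$ is a finite sum with $g_l\in\D$. We must bound $E_Q(\Lambda^H_\infty(\phi))$. By dominated convergence we may assume that each $\xi_{i,l}$ is a bounded continuous function of finitely many $B_u$ with $u\in S\cap[0,s_i]$.

Replace every date $u$ involved in $\phi$ by $\kappa_{n_j}(u)$, and call $\phi^j$ the resulting test process. Let $\omega_j\to\omega$, where $\omega$ is continuous at those of the dates which lie in $]0,T[$. By (S1), equicontinuity, (\ref{limsup}) and Fatou's lemma in $t$,
$$\liminf_j\Lambda^{G_j}_{n_j}(\phi^j)(\omega_j)\ge\Lambda^H_\infty(\phi)(\omega).$$
These variables are uniformly bounded. Skorokhod's representation theorem and Fatou's lemma give $E_Q(\Lambda^H_\infty(\phi))\le\liminf_jA^{G_j}_{n_j}(Q_j)$. We conclude by Lemma \ref{action}. \fin

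\subsection{Time consistency}

We recall the dynamic programming principle. The differential characteristics can be chosen jointly Borel in $(Q,t,\omega)$ \cite{NN1}. They are preserved by conditioning and by pasting (\cite{NN2}, Sections 3 and 4). The measurable selection argument of \cite{NvH,ET} then gives the following. For $X$ bounded and upper semianalytic, $\E^L_t(X)$ is upper semianalytic, and for $s\le t$
\begin{equation}
\E^L_s(X)(\omega)=\sup_QE_Q\Big(\E^L_t(X)-\int_s^tL(u,B,\theta^Q_u)du\Big). \label{dpp}
\end{equation}
Here $Q$ runs over the laws issued from $(s,\omega)$ which have absolutely continuous characteristics after $s$.

\begin{proposition}\label{exist}
For every Lagrangian $L$, $\E^L$ is a dynamic risk measure, and its minimal penalty is $J^L$.
\end{proposition}
{\bf Proof} Let $H\le H^*$ be the field of $L$. By Lemma \ref{action}, $J^L$ is convex. By Lemma \ref{compact} with $G_j=H$ and $n_j=\infty$, its sublevel sets are compact.

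Choose a Borel map $\theta^0$ with $L(t,\omega,\theta^0(t,\omega))=0$ (\cite{Kec}, Theorem 28.8). Let $Q_n$ be the law under which, given $\B_{t_k}$, the process $B$ has independent increments on $[t_k,t_{k+1}]$ with characteristics $\theta^0(t,B^{t_k})dt$. With $G_n(t,\omega,f)=H(t,\omega^{\kappa_n(t)},f)$, It\^o's formula gives $A^{G_n}_\infty(Q_n)\le0$. By (S1) and Lemma \ref{compact}, a subsequence of $Q_n$ converges to a law with zero action. Therefore $\E^L$ is a regular risk measure, and $J^L$ is its minimal penalty by the Fenchel--Moreau theorem.

Since $\min J^L=0$, we have $\E^L_t(\E^L_t(X))=\E^L_t(X)$. Time consistency follows by applying (\ref{dpp}) to $X$ and to $\E_t^L(X)$.

It remains to check growth. By Lemma \ref{action},
$$I_{t,u}(\omega,f)-f(0)\le\sup\Big\{E_Q\int_t^uH^*(\tau_{B_v-B_t}f)dv:\ J^L_{t,\omega}(Q)\le2\|f\|_\infty\Big\}.$$
If $f_j\to0$, the functions $x\mapsto H^*(\tau_xf_j)$ are uniformly bounded and tend to $0$ locally uniformly. Together with (\ref{exit}), this shows that $f\mapsto\sup_{t<u,\,\omega}(I_{t,u}(\omega,f)-f(0))/(u-t)$ is a Hamiltonian. \fin

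\section{The generator of a dynamic risk measure}

In this section and the next, $\E$ is an arbitrary dynamic risk measure. For $t\in[t_k,t_{k+1}[$, $U\subset\Omega$ and $f\in\D$, put
$$H_n(t,U,f)=\sup_{\omega'\in U\cap\Omega_{t_k}}\frac{I_{t_k,t_{k+1}}(\omega',f)-f(0)}h,$$
with $\sup\emptyset=-\infty$. Put also $G_{n,\eps}(t,\omega,f)=H_n(t,U(\omega^{t_k},\eps),f)$.

\begin{definition}
The generator of $\E$ is
\begin{equation}
H(t,\omega,f)=\lim_{\eps\downarrow0}\limsup_{n\to\infty}H_n\big(t,U(\omega^t,\eps),f\big). \label{gen}
\end{equation}
The canonical Lagrangian of $\E$ is $L(t,\omega,\theta)=\sup_{f\in\D}(\theta(f)-H(t,\omega,f))$.
\end{definition}

For large $n$, a small time change maps $\omega^t$ into $\Omega_{\kappa_n(t)}$, so the suprema in (\ref{gen}) are over non empty sets. The map $H_n(t,U(\omega,\eps),f)$ is lower semicontinuous in $\omega$ and piecewise constant in $t$. Hence $G_{n,\eps}$ and $H$ are fields majorized by $H^*$. By construction $H$ is upper semicontinuous, so $L$ is a Lagrangian. By (S1), the fields $G_{n_j,\eps_j}$ satisfy (\ref{limsup}) whenever $n_j\to\infty$ and $\eps_j\to0$.

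\begin{lemma}\label{true}
For all $n$ and $\eps$, $A_n^{G_{n,\eps}}\le\alpha$. Consequently $J^L\le\alpha$ and $\E\le\E^L$.
\end{lemma}
{\bf Proof} For any test process, $\Lambda_n^{G_{n,\eps}}(\phi)$ is the sum over $k$ of the variables
\begin{equation}
Z_k=f_k(B_{t_{k+1}}-B_{t_k})-f_k(0)-hG_{n,\eps}(t_k,B,f_k), \label{Zk}
\end{equation}
where $f_k=\tau_{B_{t_k}}\phi_i$ for $s_i\le t_k<s_{i+1}$. Since $f_k$ is $\B_{t_k}$-measurable, $\E_{t_k}(Z_k)\le0$. Time consistency gives $\E(\sum_kZ_k)\le0$, hence $E_Q(\sum_kZ_k)\le\alpha(Q)$. The second assertion is part {\it 3} of Lemma \ref{compact} for the constant sequence $Q_j=Q$. \fin

Time consistency also implies that the upper limit in (\ref{gen}) is essentially a limit. The use of the semigroup property to this end comes from \cite{AGLM}. Here there is no regularity in time, so the convergence is obtained in $L^1(dt)$.

\begin{proposition}\label{conv}
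Every sequence of integers tending to infinity has a subsequence with the following property. For $t$ outside a Lebesgue null set, and for all $\omega$, $f\in\D$ and $\eps>0$,
\begin{equation}
\liminf_nH_n\big(t,U(\omega^t,\eps),f\big)\ge H(t,\omega,f), \label{liminf}
\end{equation}
the lower limit being taken along the subsequence.
\end{proposition}
{\bf Proof} Fix $\omega_0\in\Omega$ and $f\in\D$. The functions
$$\Gamma_n^r(t)=H_n(t,U(\omega_0,r),f)\vee(-H^*(-f))$$
are uniformly bounded, and non decreasing in $r$.

{\it i)} First step: for $r<r'$ there is a sequence $\eta_n\to0$ such that, for $m\ge n$ and $t\in[t_k,t_{k+1}[$,
\begin{equation}
\Gamma^r_n(t)\le\frac1h\int_{t_k}^{t_{k+1}}\Gamma_m^{r'}(u)du+\eta_n. \label{subadd}
\end{equation}
Here $t_k$ and $h$ refer to the grid of order $n$. Let $\omega'\in U(\omega_0,r)\cap\Omega_{t_k}$; if there is no such path, (\ref{subadd}) is trivial. Let $\alpha_{t_k,\omega'}(Q)\le2\|f\|_\infty$ and $0<2\delta<r'-r$. Lemma \ref{true}, for the initial condition $(t_k,\omega')$, gives
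$$E_Q\big(f(B_{t_{k+1}}-B_{t_k})\big)-f(0)-\alpha_{t_k,\omega'}(Q)\le E_Q\int_{t_k}^{t_{k+1}}G_{m,\delta}\big(u,B,\tau_{B_{\kappa_m(u)}-B_{t_k}}f\big)du.$$
Let $F$ be the event that $|B-B_{t_k}|\le\delta$ on $[t_k,t_{k+1}]$. On $F$ we have $U(B^{\kappa_m(u)},\delta)\subset U(\omega_0,r')$. By equicontinuity the integrand is then at most $\Gamma_m^{r'}(u)+w(\delta)$, where $w(\delta)\to0$ as $\delta\to0$. Outside $F$ it is at most $\Gamma_m^{r'}(u)+C$. Both $w$ and $C$ depend only on $f$ and $H^*$. Lemma \ref{true} and (\ref{exit}), applied on finer and finer grids, give
$$Q(F^c)\le\tfrac2\lambda\big(2\|f\|_\infty+hM(\lambda\psi_\delta)\big).$$
Taking the supremum over $Q$ and $\omega'$, we obtain (\ref{subadd}) with
$$\eta_n=\inf_{\delta,\lambda}\Big[w(\delta)+\tfrac{2C}\lambda\big(2\|f\|_\infty+hM(\lambda\psi_\delta)\big)\Big]\longrightarrow0.$$

{\it ii)} Second step: for all but countably many $r$, $\Gamma_n^r$ converges in $L^1(dt)$ to $\Gamma^r:=\limsup_n\Gamma_n^r$. Let $r<r'$. Choose a subsequence along which $\int\Gamma_m^{r'}dt$ tends to its lower limit and $\Gamma_m^{r'}$ converges weakly in $L^2(dt)$, say to $g$. Then (\ref{subadd}) holds with $g$ in place of $\Gamma_m^{r'}$. By Lebesgue's differentiation theorem, $\Gamma^r\le g$ a.e. Hence
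$$\int\Gamma^rdt\le\liminf_m\int\Gamma_m^{r'}dt.$$
If $r'$ is a continuity point of the monotone function $r\mapsto\int\Gamma^rdt$, this remains true for $r=r'$. On the other hand $\int(\Gamma_m^{r'}-\Gamma^{r'})^+dt\to0$ by dominated convergence. The two facts give convergence in $L^1$.

{\it iii)} Last step. Let $\omega_0$ run over a countable dense set and $f$ over $\D_0$. For each pair, choose a countable dense set of radii as in {\it ii)}. By a diagonal argument, all the corresponding $\Gamma_n^r$ converge to $\Gamma^r$ outside a single null set, along a subsequence of the given sequence. Given $t$ outside this set, $\omega$ and $\eps$, one of the chosen balls satisfies
$$U(\omega^t,\eps/4)\subset U(\omega_0,r)\subset U(\omega^t,\eps).$$
The left side of (\ref{liminf}) is then at least $\Gamma^r(t)\ge H(t,\omega,f)$. Equicontinuity extends the inequality from $\D_0$ to $\D$. \fin

\section{Vanishing observation errors}

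\begin{theorem}\label{limit}
Let $\E$ be a dynamic risk measure and $L$ its canonical Lagrangian. For every initial condition and every $X\in\Cb(\Omega)$,
$$\lim_{\eps\downarrow0}\liminf_{n\to\infty}\E^{n,\eps}(X)=\lim_{\eps\downarrow0}\limsup_{n\to\infty}\E^{n,\eps}(X)=\E^L(X).$$
\end{theorem}

The lower bound is the delicate one. Every law with finite action must be recovered, although $L$ is only semicontinuous and the martingale problems involved may have many solutions. We do not approximate such a law. We construct smooth supersolutions instead, in the spirit of \cite{FV,Kry}. They need to be smooth only in the present position.\medskip

\noindent{\bf Proof} {\it i)} First step: the upper bound. Let $n_j\to\infty$ and $\eps_j\to0$ be such that $\E^{n_j,\eps_j}(X)$ converges. It suffices to show that the limit is at most $\E^L(X)$.

Fix $(n,\eps)=(n_j,\eps_j)$. By (\ref{scheme}) and (\ref{dual}), $V_k$ is the supremum, over pairs $(\omega',Q')$, of the function equal to
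$$E_{Q'}\big(V_{k+1}(y,y_k+B_{t_{k+1}}-B_{t_k})\big)-\alpha_{t_k,\omega'}(Q')$$
if $d_S(\omega',\bar y)<\eps$, and to $-\infty$ otherwise. These functions of $y$ are lower semicontinuous. By the Lindel\"of property, countably many of them have the same supremum. We can therefore choose, as a Borel function of $y$, a pair which is optimal up to $1/(jN)$. Let $a_k(y)$ be its penalty, and $\mu_k(y)$ the corresponding law of the increment.

Let $Y_0=0$, and let $Y_{k+1}-Y_k$ have conditional law $\mu_k(Y_0,\dots,Y_k)$. Denote by $Q_j$ the law of $\bar Y$, and put $a^j=E\sum_ka_k(Y_0,\dots,Y_k)$. Then
$$\E^{n,\eps}(X)\le E_{Q_j}(X)-a^j+1/j.$$
In particular $(a^j)$ is bounded. By the definition of $G_{n,\eps}$, the variables (\ref{Zk}) satisfy $E_{Q_j}(Z_k|\B_{t_k})\le a_k$. Hence $A_n^{G_{n,\eps}}(Q_j)\le a^j$. By Lemma \ref{compact}, along a subsequence $Q_j$ converges to a law $Q$ with $J^L(Q)\le\liminf a^j$. The limit is thus at most $E_Q(X)-J^L(Q)\le\E^L(X)$.

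{\it ii)} Second step: regularization. Fix $n$, $\eps$ and $0<r\le\eps/4$. Let $\zeta$ be a smooth probability density on $\R^d$ supported in $\{|z|\le r\}$. For $\gamma=(\gamma_0,\dots,\gamma_k)$ define
\begin{align*}
W_k(\gamma)&=\min_{|z_0|,\dots,|z_{k-1}|\le r}V_k(\gamma_0+z_0,\dots,\gamma_{k-1}+z_{k-1},\gamma_k),\\
\Phi_k(\gamma)&=\int W_k(\gamma_0,\dots,\gamma_{k-1},\gamma_k+z)\,\zeta(z)\,dz .
\end{align*}
These functions are lower semicontinuous and bounded by $\|X\|_\infty$, and $\Phi_0=\E^{n,\eps}(X)$. As functions of their last variable, the $\Phi_k$ lie in a bounded subset of $\D$ which depends only on $\|X\|_\infty$ and $\zeta$. It is essential that this set does not depend on $n$.

We claim that, for $k<N$ and $\phi_k=\Phi_{k+1}(\gamma,\cdot)$,
\begin{equation}
\Phi_k(\gamma)\ge\phi_k(\gamma_k)+hH_n\big(t_k,U(\bar\gamma,2r),\tau_{\gamma_k}\phi_k\big). \label{super}
\end{equation}
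Indeed, let $\omega'\in\Omega_{t_k}\cap U(\bar\gamma,2r)$, let $a=\alpha_{t_k,\omega'}(Q')<\infty$, and write $\Delta=B_{t_{k+1}}-B_{t_k}$. Let $y_i=\gamma_i+z_i$ with $|z_i|\le r$ for $i\le k$. Then $\|\bar y-\bar\gamma\|_\infty\le2r$, so $\omega'\in U(\bar y,\eps)$. Hence
$$V_k(y)\ge E_{Q'}\big(V_{k+1}(y,y_k+\Delta)\big)-a\ge E_{Q'}\big(W_{k+1}(\gamma,\gamma_k+z_k+\Delta)\big)-a.$$
The right side does not involve $z_0,\dots,z_{k-1}$. We minimize over these variables and integrate against $\zeta(z_k)dz_k$. This gives $\Phi_k(\gamma)\ge E_{Q'}(\phi_k(\gamma_k+\Delta))-a$. The supremum over $(\omega',Q')$ is (\ref{super}).

{\it iii)} Last step: the lower bound. Let $J^L(Q)<\infty$, and take $\gamma_i=B_{t_i}$. Then $\phi=(\phi_k)$ is a test process with dates $t_k$, and $\Phi_{k+1}=\phi_k(B_{t_{k+1}})$. Summing (\ref{super}) over $k$, we get on every path
\begin{equation}
\Phi_N\le\E^{n,\eps}(X)+\Lambda^H_\infty(\phi)+\int_0^TR_n(t)dt, \label{path}
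\end{equation}
where, for $t\in[t_k,t_{k+1}[$,
$$R_n(t)=H(t,B,\tau_{B_t}\phi_k)-H_n\big(t,U((B\circ\kappa_n)^t,2r),\tau_{B_{t_k}}\phi_k\big).$$
The $R_n$ are uniformly bounded.

By Proposition \ref{conv}, we can let $n$ run along a sequence for which $\E^{n,\eps}(X)$ tends to its lower limit and (\ref{liminf}) holds. Fix a path, and a continuity time $t$ of this path outside the exceptional set. We check that $\limsup_nR_n(t)\le0$. By (S1) and (S2), the ball in $R_n(t)$ contains $U(B^t,r)$ for large $n$. Any subsequence has a further subsequence along which $\tau_{B_{t_k}}\phi_k$ converges in $\D$ to some $f$. Then $\tau_{B_t}\phi_k\to f$ as well. By equicontinuity, along that subsequence,
$$R_n(t)\le H(t,B,f)-H_n(t,U(B^t,r),f)+o(1),$$
and (\ref{liminf}) gives the assertion.

By (S2), $\liminf_n\Phi_N\ge X_r$, where $X_r(\omega)=\inf_{U(\omega,3r)}X$. By Lemma \ref{action}, $E_Q(\Lambda^H_\infty(\phi))\le J^L(Q)$. Taking expectations in (\ref{path}) and using Fatou's lemma, we obtain
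$$E_Q(X_r)\le\liminf_n\E^{n,\eps}(X)+J^L(Q).$$
Let $r\to0$ and take the supremum over $Q$. This yields $\E^L(X)\le\liminf_n\E^{n,\eps}(X)$ for every $\eps>0$. \fin

\section{Representation of robust dynamic risk measures}

\subsection{Risk measures which are Lipschitz in the past}

\begin{proposition}\label{lip}
A dynamic risk measure which is Lipschitz in the past is robust.
\end{proposition}

The proof doubles the variables. The gauge $\Psi_k$ below is of the type used for pathwise maximal inequalities \cite{ABPST} and for path dependent equations \cite{Zhou}.\medskip

\noindent{\bf Proof} Every $X\in\Cb(\Omega)$ is a decreasing limit of bounded Lipschitz functions. Since $\E$ is continuous along such sequences and $\E^{n,\eps}$ is monotone, we may assume that $X$ is Lipschitz.

For $y=(y_0,\dots,y_k)$ and $\omega\in\Omega$, put
$$D_i=\bar y(t_i)-\omega(t_i),\qquad m_k=\max_{i\le k}|D_i|,\qquad\Psi_k=|D_k|^2+(m_k-|D_k|)^2.$$
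Then $m_k^2\le2\Psi_k$. The number $m_{k+1}-|D_{k+1}|$ is the distance from $D_{k+1}$ to $\{|z|\ge m_k\}$. Bound it by the distance from $D_{k+1}$ to a point of this set nearest to $D_k$. This gives
\begin{equation}
\Psi_{k+1}\le\Psi_k+q\cdot(D_{k+1}-D_k)+2|D_{k+1}-D_k|^2, \label{gauge}
\end{equation}
where $q$ depends only on $(D_k,m_k)$ and $|q|\le2m_k$.

Let $\lambda\ge1$ and $\lambda_k=\lambda e^{26K(T-t_k)}$. With $e_k$ as in (S2), put
$$c_k=C(\lambda\eps^2+\lambda e_k^2+1/\lambda),\qquad X_k=X+c_N+h\sum_{k\le i<N}c_i.$$
We show by backward induction that, if $C$ is large enough in terms of $K$, $T$ and the Lipschitz constant of $X$, then
\begin{equation}
V_k(y)\le\E_{t_k}(X_k)(\omega)+\lambda_k\Psi_k\qquad\forall y,\omega. \label{double}
\end{equation}
For $k=N$ this follows from $d_S(\bar y,\omega)\le m_N+e_N$ and Young's inequality.

Assume (\ref{double}) at rank $k+1$, and fix $y$ and $\omega$. Let $f=V_{k+1}(y,y_k+\cdot)$ and
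$$g(x')=\sup_x\big[f(x)-\lambda_{k+1}q\cdot(x-x')-2\lambda_{k+1}|x-x'|^2\big].$$
The function $g$ is bounded and semiconvex, hence continuous. By the induction hypothesis and (\ref{gauge}), on every path which agrees with $\omega$ up to $t_k$,
$$g(B_{t_{k+1}}-B_{t_k})\le\E_{t_{k+1}}(X_{k+1})+\lambda_{k+1}\Psi_k.$$
Time consistency gives $I_{t_k,t_{k+1}}(\omega,g)\le\E_{t_k}(X_{k+1})(\omega)+\lambda_{k+1}\Psi_k$.

Let $\omega'\in\Omega_{t_k}\cap U(\bar y,\eps)$, so that $\delta=d_S(\omega',\omega^{t_k})\le\eps+m_k+e_k$. Definition \ref{deflip} applies to $f$, which is an increasing limit of bounded continuous functions. It gives
\begin{align*}
I_{t_k,t_{k+1}}(\omega',f)-I_{t_k,t_{k+1}}(\omega,g)&\le Kh\big(\delta+2\lambda_{k+1}m_k\delta+2\lambda_{k+1}\delta^2\big)\\
&\le Kh\big(1/\lambda+\lambda_{k+1}(m_k^2+4\delta^2)\big)\\
&\le26Kh\lambda_{k+1}\Psi_k+hc_k(\omega).
\end{align*}
Since $c_k$ is $\B_{t_k}$-measurable and $(1+26Kh)\lambda_{k+1}\le\lambda_k$, this proves (\ref{double}).

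For $k=0$ we have $\Psi_0=0$. Hence, with $C'=C(1+T)$,
$$\E^{n,\eps}(X)\le\E\big(X+C'\lambda\max_ke_k^2\big)+C'(\lambda\eps^2+1/\lambda).$$
By (S2) and the tightness of the sublevel sets of $\alpha$, the first term tends to $\E(X)$ as $n\to\infty$. It remains to let $\eps\to0$ and then $\lambda\to\infty$. \fin

\subsection{The characterization}

\begin{theorem}\label{main}
Let $\E$ be a dynamic risk measure. The following are equivalent:
\begin{itemize}
\item[i)] $\E$ is robust.
\item[ii)] There is a Lagrangian $L$ such that $\alpha_{s,\omega}=J^L_{s,\omega}$ for all $(s,\omega)$. That is,
$$\alpha_{s,\omega}(Q)=E_Q\int_s^TL(t,B,b^Q_t,c^Q_t,\nu^Q_t)\,dt$$
if $Q$ is a semimartingale law issued from $(s,\omega)$ with absolutely continuous characteristics, and $\alpha_{s,\omega}(Q)=\infty$ otherwise.
\item[iii)] There are dynamic risk measures $\E^K$, $K\in\mathbb N$, Lipschitz in the past, such that $\E^K_s(X)(\omega)\downarrow\E_s(X)(\omega)$ for all $(s,\omega)$ and all $X\in\Cb(\Omega)$.
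\end{itemize}
In that case ii) holds for the canonical Lagrangian. Conversely, every Lagrangian represents a robust dynamic risk measure.
\end{theorem}
{\bf Proof} $i)\Rightarrow ii)$. Let $L$ be the canonical Lagrangian. By Theorem \ref{limit}, $\E^L\le\E$ on $\Cb(\Omega)$. Hence
$$\alpha(Q)\le\sup_{X\in\Cb(\Omega)}\big(E_Q(X)-\E^L(X)\big)\le J^L(Q).$$
The reverse inequality is in Lemma \ref{true}.

$ii)\Rightarrow iii)$. Let $H\le H^*$ be the field of $L$, and put
$$H^K(t,\omega,f)=\sup_{\omega'\in\Omega_t}\big[H(t,\omega',f)-Kd_S(\omega',\omega^t)\big].$$
If $\omega^t$ is replaced by an arbitrary centre in $\Omega$, this supremum is Lebesgue measurable in $t$ and continuous in the centre and in $f$. So the $H^K$ are Borel outside a Borel null set of times, on which we replace them by $H^*$. They are then fields, $K$-Lipschitz on each $\Omega_t$, non increasing in $K$, with $H\le H^K\le H^*$. Let $L^K$ be their Lagrangians and $\E^K=\E^{L^K}$. These are dynamic risk measures by Proposition \ref{exist}. They decrease with $K$ and majorize $\E$.

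By conjugation, $L^K(v,\omega,\theta)\le L^K(v,\omega',\theta)+Kd_S(\omega^v,\omega'^v)$. By (\ref{dpp}), the operators $I^K$ of $\E^K$ are
$$I^K_{t,u}(\omega,f)=\sup_QE_Q\Big(f(B_u-B_t)-\int_t^uL^K(v,B,\theta^Q_v)dv\Big).$$
Use the same law for the increments after two pasts $\omega,\omega'\in\Omega_t$. The characteristics are the same, and Lemma \ref{concat} gives
$$I^K_{t,u}(\omega,f)\le I^K_{t,u}(\omega',f)+K(u-t)d_S(\omega,\omega').$$
In Definition \ref{deflip} we have $f\le g$, so $\E^K$ is Lipschitz in the past.

Let $Q_K$ attain $\E^K(X)$. Then $J^{L^K}(Q_K)\le2\|X\|_\infty$. As $H(t,\cdot,f)$ is bounded and upper semicontinuous, the fields $H^K$ satisfy (\ref{limsup}). By Lemmas \ref{action} and \ref{compact}, along a subsequence $Q_K$ converges to a law $Q$ with $J^L(Q)\le\liminf J^{L^K}(Q_K)$. Thus $\lim_K\E^K(X)\le E_Q(X)-J^L(Q)\le\E(X)$.

$iii)\Rightarrow i)$. The inequality $\E\le\E^K$ on $\Cb(\Omega)$ orders the minimal penalties, so it extends to bounded Borel functions. Hence $\E^{n,\eps}\le(\E^K)^{n,\eps}$. By Proposition \ref{lip}, $\lim_\eps\limsup_n\E^{n,\eps}(X)\le\E^K(X)$. We conclude by letting $K\to\infty$.

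The last assertion follows from Proposition \ref{exist} and the implication $ii)\Rightarrow i)$. \fin

\begin{corollary}
Let $\E$ be any dynamic risk measure, with generator $H$ and canonical Lagrangian $L$.
\begin{enumerate}
\item $\E^L$ is the smallest robust dynamic risk measure which majorizes $\E$.
\item Let $\E'$ be robust, with generator $H'$. Then $\E\le\E'$ if and only if $H\le H'$. In particular, a robust dynamic risk measure is determined by its generator on smooth functions.
\end{enumerate}
\end{corollary}
{\bf Proof} $\E^L$ is robust, and it majorizes $\E$ by Lemma \ref{true}. Let $\E'$ be robust, with canonical Lagrangian $L'$. If $\E\le\E'$, then $H\le H'$ by (\ref{gen}). If $H\le H'$, then $L\ge L'$, and so $\E\le\E^L\le\E^{L'}=\E'$. \fin

\begin{corollary}\label{sub}
A dynamic risk measure is sublinear and robust if and only if
$$\E_s(X)(\omega)=\sup\big\{E_Q(X):\ Q(B^s=\omega^s)=1,\ \theta^Q_t\in\Theta(t,B^t)\ \ dt\otimes Q\mbox{-a.e. on }[s,T]\big\},$$
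where the $\Theta(t,\omega)$ are non empty convex subsets of a fixed compact set, their graph is Borel, and for each $t$ it is closed in $\Omega_t\times\Theta$.
\end{corollary}
{\bf Proof} If $\E$ is sublinear, so is its generator. The canonical Lagrangian then takes only the values $0$ and $\infty$, and we put $\Theta(t,\omega)=\{L(t,\omega,\cdot)=0\}$. Conversely, the convex indicator of such a family is a Lagrangian. \fin

\begin{remark}
Assume that $\E$ is Markovian, in the sense that $I_{t,u}(\omega,\cdot)$ depends only on $\omega(t)$. For $t>0$, $\eps<1$ and large $n$, the terminal values of the paths used in (\ref{gen}) fill the open ball of centre $\omega(t)$ and radius $\eps$. Hence the canonical Lagrangian has the form $L(t,\omega(t),\theta)$.
\end{remark}

\section{Examples}

\subsection{Lipschitz dynamics and uncertain volatility}
\label{exlip}

Suppose that every law $Q$ with finite penalty at $(t,\omega)$ can be matched with a law $Q'$ at $(t,\omega')$, and that their increments $\xi,\xi'$ over $[t,u]$ can be coupled, in such a way that
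\begin{gather*}
\alpha_{t,\omega'}(Q')\le\alpha_{t,\omega}(Q)+K(u-t)\delta,\\
|E(\xi-\xi')|\le K(u-t)\delta,\qquad E|\xi-\xi'|^2\le K(u-t)\delta^2 .
\end{gather*}
Taking expectations shows that Definition \ref{deflip} is satisfied. These are the usual estimates for a controlled stochastic differential equation with jumps and Lipschitz data, when two solutions use the same noise and the same control. Proposition \ref{lip} and Theorem \ref{main} give a converse: a dynamic risk measure which obeys these estimates comes from a control problem, and (\ref{gen}) recovers a Lagrangian for it.

If the laws with finite penalty live on continuous paths, then $\nu^Q=0$ and only the variables $(b,c)$ matter. Corollary \ref{sub} is then a converse to the constructions of random $G$-expectations in \cite{Nutz,NvH}. With jumps it is a converse to the construction of \cite{CN}. If the laws are absolutely continuous with respect to Wiener measure, then $c^Q$ is the identity, and the penalty takes the form found in \cite{DPR}.

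\subsection{Risk measures without integral representation}

In both examples $d=1$ and $T=1$, and all the laws involved live on paths which are $1$-Lipschitz after the initial time. The growth condition therefore holds with
$$H^*(f)=\sup_{0<v\le1}\ \sup_{|x|\le v}\frac{f(x)-f(0)}v .$$
In neither example does (\ref{intro}) hold at all initial conditions, even if $L$ is allowed to be an arbitrary non negative Borel function. In particular these risk measures are not robust.

Let $F$ be the Cantor function, extended by constants outside $[0,1]$, and let $\omega^*_t=\sup_{u\le t}\omega(u)$. Let ${\cal K}(t,\omega)$ be the compact set of paths equal to $\omega$ on $[0,t]$ and $1$-Lipschitz on $[t,1]$. Put
$$\E_t(X)(\omega)=\sup_{\omega'\in{\cal K}(t,\omega)}\big[X(\omega')-F(\omega'^*_1)+F(\omega_t^*)\big].$$
This family is time consistent, and it is normalized because the constant continuation costs nothing. For $X\in\Cb(\Omega)$, $\E_t(X)$ is continuous on $\Omega_t$. With the capacity $c(X)=\max_{{\cal K}(0,0)}|X|$, it therefore induces a time consistent, strongly convex dynamic risk measure on $L^1(c)$ in the sense of \cite{BNK2}. Let $\omega(t)=t$, and let $Q$ be the Dirac mass at $\omega$. Then $\alpha_{t,\omega}(Q)=1-F(t)$, which is not absolutely continuous in $t$. So there is no integral representation.

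The second example is linear. Consider the Markov process which stays at rest on $]-\infty,0[$, moves with unit speed on $]0,\infty[$, and leaves $0$ to the right after an exponential time of parameter $1$. Let $\E_t(X)(\omega)$ be the expectation of $X$ when $\omega^t$ is continued by this process, and let $P$ be its law from $0$. Changing the parameter gives a law $Q\ne P$ which is equivalent to $P$ and has the same characteristics. An integral formula would give $\alpha(Q)=\alpha(P)=0$, whereas $\alpha(Q)=\infty$.

\end{document}
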